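# Anomalous dynamical phase transitions at arbitrarily weak fields in quantum spin chains with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a dressed-magnon expansion with errors controlled uniformly in the system size, we study quenches from the polarized state in the ferromagnetic transverse-field Ising chain with interactions $\propto1/r^\alpha$. Anomalous dynamical phase transitions in this nonintegrable model have been seen only numerically, and their survival at weak fields has remained a conjecture. We prove that they occur at arbitrarily weak fields for all $\alpha$ in an interval $1<\alpha<\alpha_0$. For every small $h$ and every sufficiently long chain, the Loschmidt amplitude vanishes exactly at real times of order $h^{-2\alpha}$ and real fields between $h^{1+12(\alpha-1)}$ and $h$. Counted with their winding numbers, these zeros are extensive. They follow many smooth oscillations of the return rate and occur while the magnetization is still close to one. We do not compute $\alpha_0$ or determine the shape of the singularity.

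## I. Introduction

The partition function of a finite system is analytic, and a phase transition arises when its complex zeros close in on the physical axis as the system grows [1]. A similar phenomenon follows a quantum quench. Besides dynamical phase transitions of a late-time order parameter (DPT-I), there are transitions in time itself (DPT-II), at which Fisher zeros of the Loschmidt amplitude reach the real time axis. In the nearest-neighbor transverse-field Ising model, these require a quench across the equilibrium critical point [2].

The long-range model (LR-TFIM) behaves differently. For $\alpha\lesssim2.3$, Halimeh and Zauner-Stauber [3] found *anomalous* cusps after quenches within the ordered phase, preceded by smooth peaks of the return rate. They conjectured that such cusps exist at every small final field, at times too late to simulate. Later work traced the Fisher zeros [4], found the effect in the fully connected model [5,6], linked it to bound domain walls [7,8], and fitted power laws to its onset time in confining chains [9]. For $\alpha>1$ this evidence is numerical or heuristic. The rigorous results known to us only exclude a DPT-II up to times of the order of the inverse coupling [10,11].

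Here we prove that anomalous transitions, in the sense of Fisher zeros on the real axis, occur at arbitrarily weak fields in the LR-TFIM with $1<\alpha<\alpha_0$. The size of the chain is sent to infinity first, at fixed $\alpha$ and fixed field.

Several ideas are borrowed. Weak quenches were described as condensates of dressed magnons in Ref. [12]; see also Ref. [13]. That large Mayer coefficients force zeros at small fugacity is classical [14]. Exponential weights on excitations above a condensate are used in mean-field dynamics [15]. Our contributions are a bound on the amplitude that is sharp to second order in the fugacity at times $h^{-2\alpha}$, and a winding argument that places zeros on the real axis.

Section II introduces the model. Section III states the result and derives it from four estimates, and Sec. IV concludes. The estimates are proved in the Appendices.

## II. Model and return rate

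On a ring of $L$ sites, with $|j-k|$ the distance along the ring, consider

$$\mathcal H=-J\sum_{j<k}\frac{\sigma^z_j\sigma^z_k}{|j-k|^\alpha}-h\sum_j\sigma^x_j,\qquad J>0. \tag{1}$$

The initial state $|0\rangle$ has all spins up. This is the Z-quench of Ref. [3]. Our unit of energy is the cost of one spin flip, $2J\sum_{k\ne j}|j-k|^{-\alpha}$.

Let $b_j^\dagger$ flip spin $j$ down, and put $n_j=b_j^\dagger b_j$, $N=\sum_jn_j$ and $B=\sum_jb_j$. Up to a constant, the Hamiltonian is $H=H_0-h(B+B^\dagger)$ with

$$H_0=N-\sum_{j<k}V_{jk}n_jn_k=\tfrac12\sum_{j<k}V_{jk}(n_j-n_k)^2 . \tag{2}$$

Here $V_{jk}=v|j-k|^{-\alpha}$, $V_{jj}=0$ and $\sum_kV_{jk}=2$. With $s=\alpha-1$, we have $s/(1+s)\le v\le s$ for large $L$.

The Loschmidt amplitude, return rate and order parameter are

$$G(h,t)=\langle0|e^{-iHt}|0\rangle,\qquad r_L(t)=-\frac1L\ln|G|^2,\qquad m(t)=\langle\sigma_j^z(t)\rangle .$$

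A DPT-II in the Yang–Lee sense is a real point $(h,t)$ at which zeros of $G$ accumulate as $L\to\infty$ [1,2]. We shall find exact real zeros, as known for free fermions [16]. The winding number of an isolated real zero is the number of turns of $\arg G$ around it in the $(h,t)$ plane.

Positive constants $c,C$ may depend on $\alpha$, while $c_0,C_0$ are absolute. None depends on $h$ or $L$. The symbol $o(1)$ refers to $h\to0$ at fixed $\alpha$, with $L$ large depending on $h$.

## III. Results and discussion

**Theorem.** *There are absolute constants $\alpha_0>1$ and $\theta>0$ with the following property. Let $1<\alpha<\alpha_0$, let $h>0$ be sufficiently small, and let $L\ge L_0(\alpha,h)$. Put $T=\theta h^{-2\alpha}$.*

*(a) $G$ has zeros in the real rectangle*

$$\mathcal R=\{(h',t):\ h^{1+12s}\le h'\le h,\ \ T/4\le t\le T/2\}.$$

*Unless there are infinitely many, the absolute values of their winding numbers add up to at least $c\,h^{18s}L$.*

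*(b) At the field $h$ itself, at least $c\,h^{18s}L$ Fisher zeros lie in $T/4<\operatorname{Re}t<T/2$, $\operatorname{Im}t<0$.*

*(c) At every field $0<h'\le h$, we have $m(t)\ge1-Ch^{1-2s}$ for $0\le t\le T$. For $|t|\le c\ln(1/h')$ there are no zeros, and $r_L(t)=2h'^2(1-\cos t)+O(h'^{5/2})$ for real $t$.*

Since $\mathcal R$ does not depend on $L$, part (a) gives a DPT-II in $\mathcal R$. Thus no interval of fields $(0,h_0)$ belongs to the trivial phase. Part (c) shows that the transition is anomalous: smooth peaks precede it, and the order parameter has not changed sign.

The mechanism is as follows. The quench creates magnons of density $h^2$, whose phase rotates at the magnon frequency. Their attraction adds a second harmonic to $\ln G$ that grows with time. Without Fisher zeros below the real axis, unitarity would bound this harmonic. The zeros must therefore enter that half-plane, and most of them can do so only by crossing the real axis.

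To make this precise, set

$$z=h^2,\qquad w=h^{10s},\qquad \tau_*=\ln(1/w),\qquad \ell=\lceil s/h^2\rceil .$$

Note that $\theta\le zT\ell^{-s}\le2\theta$. We take $s$ below an absolute constant, with $s\theta^2\le1$, and fix $\theta\ge1$ below.

Let $E_0$ be the ground-state energy and $p_0$ its weight in $|0\rangle$. Write $t=x-i\tau$ and

$$F(t)=e^{iE_0t}G(h,t),\qquad u(t)=L^{-1}\ln|F(t)|.$$

The Appendices prove four estimates. First,

$$E_0=-zL+O(h^3L),\qquad L^{-1}\ln p_0\ge-z-Ch^{5/2}. \tag{3}$$

Second, for complex $|t|\le c_0\ln(1/h)$,

$$\ln G=zL\,(it-1+e^{-it})+O(h^3e^{C_0|t|}L). \tag{4}$$

Third, for complex $h'$ with $|h'|\le2h$ and $|\operatorname{Im}h'|\le c/T$, and for $0\le x\le T$,

$$|\tilde G(h',x)|\le e^{CzL},\qquad \tilde G(h',t)=e^{-ih'^2Lt}G(h',t). \tag{5}$$

Fourth, there is a real $\omega=1+O(h^2)$ such that, for $|x|\le T$ and $\zeta=zwe^{-i\omega x}$,

$$u(x-i\tau_*)\le\bar u(x)=-z+\operatorname{Re}\!\left[\zeta+ix\ell^{-s}\zeta^2\right]+C_0zw^2 . \tag{6}$$

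The constant $C_0$ in (6) does not depend on $\theta$.

The function $F$ is a sum of terms $p_ne^{-i(E_n-E_0)t}$ with $p_n\ge0$. Hence, for $\tau\ge0$, $u$ is subharmonic, $u(x-i\tau)\le u(-i\tau)\le0$, and $u(-i\tau)$ decreases to $L^{-1}\ln p_0$. Poisson's inequality at the point $-i(\tau+T)$ and (3) give

$$\int_{-T}^T|u(x-i\tau)|\,dx\le C_0zT\qquad(\tau\ge0). \tag{7}$$

*The bound (6) is nearly attained.* Consider the half-strip $|x|<T$, $\tau>\tau_*$, and its harmonic measure seen from $-i(\tau_*+T)$. At that point $u\ge-z-o(zw^2)$, by (3).

On the sides, (3) and (4) give $u\le u(-2i\tau_*)\le-z+2zw^2$ for $\tau\ge2\tau_*$. The rest of the sides has measure $O(\tau_*/T)$, and $u\le0$ there.

On the edge $\tau=\tau_*$, the measure has density $T^{-1}\rho(x/T)$, where $\rho$ is a fixed smooth function, positive on $(-1,1)$. The oscillating terms in $\bar u$ therefore integrate to $O(z/T)$. Subharmonicity now implies

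$$\int_{-T/2}^{T/2}[\bar u(x)-u(x-i\tau_*)]\,dx\le C_0zw^2T . \tag{8}$$

Take $\chi(x)=\chi_0(x/T)$, where $\chi_0\ge0$ is a fixed smooth function supported in $(1/4,1/2)$, with integral one. The integrand in (8) is nonnegative, so (6) and (8) yield

$$\Big|\int\chi\,e^{2i\omega x}u(x-i\tau_*)\,dx\Big|\ge(\theta/8-C_0)\,zw^2T. \tag{9}$$

*Zeros lie below the real axis.* Let $t_j=x_j-i\tau_j$ be the zeros with $\tau_j>0$, repeated according to multiplicity. For a test function $\Psi$, Green's formula reads

$$\frac{2\pi}L\sum_j\Psi(t_j)=\iint_{\tau>0}u\,\nabla^2\Psi+\int_{\tau=0}(u\,\partial_\tau\Psi-\Psi\,\partial_\tau u)\,dx . \tag{10}$$

Choose $\Psi=\chi(x)e^{2i\omega x}q(\tau)$ with

$$q(\tau)=\frac{\sinh[2\omega\min(\tau,\tau_*)]}{2\omega}\,e^{-2\omega\max(\tau,\tau_*)}.$$

Then $q''-4\omega^2q=-\delta(\tau-\tau_*)$, $q(0)=0$, $q'(0)=e^{-2\omega\tau_*}\le2w^2$, and $q\le C_0e^{-\tau/T}$. By (7), the terms containing derivatives of $\chi$ are $O(z)$. The left side of (9) is consequently at most

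$$C_0zw^2T+C_0\mathcal N/L,\qquad \mathcal N=\sum_j\chi(x_j)e^{-\tau_j/T}.$$

We now fix $\theta$ so large that this forces

$$\mathcal N\ge zw^2TL=\theta h^{18s}L. \tag{11}$$

This proves (b).

*Zeros lie on the real axis.* We may assume that $\mathcal R$ contains finitely many zeros. After an arbitrarily small inward shift, its two edges of constant field contain none.

Let $\varphi(x)$ be a continuous argument of $F$ on $I=[T/4,T/2]$. Apply (10) with $\Psi=\chi(x)e^{-\tau/T}$, and use $\partial_\tau u=\pm\varphi'/L$ on the real axis. By (7),

$$\Big|\int\chi'\varphi\,dx\Big|\ge2\pi\mathcal N-C_0zL .$$

Since $\int\chi'=0$, the average of $|\varphi(x)-\varphi(x')|$ over $x,x'\in I$ is at least $c\,zw^2TL$. By (3), the same is true with $\tilde G$ in place of $F$, because $h^3=o(zw^2)$.

Now follow $\arg\tilde G$ around the rectangle with fields between $h_2=h^{1+12s}$ and $h$, and times between $x'$ and $x$. For the other three edges we use Backlund's lemma [17]. It states that if $|f|\le M$ on a disc of radius $2r$ with real center $a$, then the argument of the analytic function $f$ changes by at most $C_0[1+\ln(M/|f(a)|)]$ along any zero-free subinterval of $[a-r,a+r]$.

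Cover each edge of constant time by $O(hT)$ intervals with $r=c/T$. Equation (5) bounds $M$. Equation (7), at the field of each center, bounds $-\ln|\tilde G|$ there by $C_0zL$ on average over $x$. These edges thus contribute $O(h^3TL)$ on average.

Cover the edge at $h_2$ by $O(T)$ intervals with $r=1/2$. Here $|G(h_2,t)|\le G(h_2,i\operatorname{Im}t)$ and (4) give $M\le e^{Ch_2^2L}$. Equation (7) controls the centers for a suitable offset of the grid. This edge contributes $O(h_2^2TL)$.

Both contributions are $o(zw^2TL)$. For some $x,x'$, the total winding is therefore at least $c\,zw^2TL$ in absolute value, which proves (a). Part (c) follows from (4) and the end of Appendix A. ∎

## IV. Conclusion

We have proved that the Z-quench in the LR-TFIM with $1<\alpha<\alpha_0$ has anomalous dynamical phase transitions at arbitrarily weak fields, and that they appear no later than a time of order $h^{-2\alpha}$. They originate in the attraction between the magnons created by the quench.

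The result falls short of the full conjecture of Ref. [3] in three respects. The proof requires $\alpha-1$ to be small, so it says nothing about the crossover reported near $\alpha=2.3$. It places real zeros in every small window $[h^{1+12s},h]$, while at each individual field it gives only statement (b). Finally, it establishes the transition through its Fisher zeros and does not show that the limiting return rate has a kink. These questions remain open.

## Appendix A: The dressed Hamiltonian

Expand operators in monomials $b_Y^\dagger b_{Y'}n_I$, where $Y,Y',I$ are disjoint sets of sites. Such a monomial has $|Y'|+|I|$ incoming and $|Y|+|I|$ outgoing flips. Call it *good* if these numbers are $(0,0)$, $(1,1)$, or both at least two.

Let $W(X)$ be the sum, over spanning trees of a set $X$, of the product of $V_{jk}$ over the edges. Let $\mathcal A$ be the class of real translation-invariant sums $\sum_XO_X$, with $O_X$ acting on $X$, $\|O_X\|\le CW(X)$, and $|X|$ below an absolute bound. This class is closed under commutators, since two overlapping trees contain a spanning tree of their union.

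We perform four Lie–Schwinger steps [18]. Put $\phi_j=\sum_kV_{jk}n_k$, so that $[H_0,b_j^\dagger]=(1-\phi_j)b_j^\dagger$. The first generator is $\Theta_1=\sum_j\vartheta_j(b_j^\dagger-b_j)$, where

$$\vartheta_j=1+\sum_k\frac{V_{jk}n_k}{1-V_{jk}}+\lambda\sum_{k\ne k'}V_{jk}V_{jk'}n_kn_{k'} .$$

The bounded number $\lambda$ is chosen so that $\vartheta_j=-1$ when all other spins are down.

The coefficient of $h$ in $e^{-h\Theta_1}He^{h\Theta_1}$ is

$$R_1=-\sum_j\rho_j\sigma_j^x,\qquad\rho_j=1-\vartheta_j(1-\phi_j).$$

The polynomial $\rho_j$ vanishes when at most one other spin is down, and also when all are. It is therefore a sum of terms $n_I$ with $|I|=2,3$ and coefficients bounded by $C\prod_{k\in I}V_{jk}$. Moreover,

$$|\rho_j|\le C\min(\phi_j,2-\phi_j),\qquad\sum_j\min(\phi_j,2-\phi_j)\le4H_0 . \tag{A1}$$

The coefficient of $h^2$ is $\frac12[R_1-B-B^\dagger,\Theta_1]$. Its expectation is $-L$ in both polarized states. Its matrix element between single flips at $j\ne k$ is $-V_{jk}/(1-V_{jk})$.

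At orders two, three and four we remove all monomials that are not good. For a monomial $M$, the commutator $[H_0,M]$ equals $(E_{\rm out}-E_{\rm in})M$ plus terms $n_kM$ with coefficients bounded by $\sum_{j\in Y\cup Y'}V_{jk}$. Here $E_{\rm in}$ and $E_{\rm out}$ are the $H_0$-energies of the incoming and outgoing sets.

First remove the monomials with no incoming flip. This produces terms with one incoming flip. Removing those in turn produces only good terms. Adjoints are treated symmetrically. All denominators are at least $1/2$, because $v$ is small and the degrees are bounded. This defines antisymmetric generators $\Theta_2,\Theta_3,\Theta_4\in\mathcal A$. The commutators $[H_0,\Theta_k]$ have no number-conserving part, so the second-order values above are unchanged.

With $U=e^{h\Theta_1}\cdots e^{h^4\Theta_4}$, we obtain

$$\tilde H=U^{-1}HU=\epsilon L+\bar H+H_{\rm rem},\qquad\bar H=H_0+hR_1+\sum_{j,k}\kappa_{jk}b_j^\dagger b_k+R. \tag{A2}$$

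Here $\epsilon=-h^2+O(h^3)$, $\kappa_{jj}=O(h^2)$, and $|\kappa_{jk}|\le2h^2V_{jk}$ for $j\ne k$. The last bound uses $\sum_iV_{ji}V_{ik}\le CV_{jk}$ for the higher orders. The operator $R/h^2\in\mathcal A$ has at least two incoming and two outgoing flips in every monomial.

The nested-commutator series shows that the terms of $H_{\rm rem}$ satisfy $\sum_{X\ni j}e^{a|X|}\|O_X\|=O(h^5)$ for each fixed $a$. We set $\omega=1+\sum_k\kappa_{jk}$, so that $\bar HB^\dagger|0\rangle=\omega B^\dagger|0\rangle$.

We need two inequalities, in which $\langle\cdot\rangle$ denotes the expectation in a normalized state $\psi$. An off-diagonal monomial $M$ changes the status of some nearest-neighbor bond. If $\Pi$ projects on that bond being broken, then $M=\Pi M+M\Pi$, so $|\langle M\rangle|\le\langle\Pi\rangle/h+h$. Thus an off-diagonal $O\in\mathcal A$ obeys

$$|\langle O\rangle|\le C(\langle H_0\rangle/h+hL). \tag{A3}$$

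A diagonal $O\in\mathcal A$ with the same value $oL$ in both polarized states obeys $|O-oL|\le CH_0$. Indeed, every spanning tree of a nonuniform set contains a broken edge, and the terms from uniform sets sum to $oL$ up to the same error.

Together with (A1), these inequalities give

$$\tilde H+h^2L\ge H_0/2-Ch^3L. \tag{A4}$$

For complex $|h'|\le2h$, the Hermitian part of $\tilde H(h')+h'^2L$ satisfies the same bound. Its anti-Hermitian part is bounded by $C|\operatorname{Im}h'|(H_0+h^2L)$.

Finally, consider the state $U^{-1}e^{-iHt}|0\rangle$. Energy conservation and (A4) give $\langle H_0\rangle\le Ch^2L$. By (A1) and (A3), $|d\langle N\rangle/dt|\le Ch^3L$. Since $\|U^{-1}NU-N\|\le ChL$, we have $1-m(t)\le C(h+h^3t)$, as claimed in (c).

## Appendix B: Short times, complex fields and the ground state

We use the cluster expansion in the following form. Suppose an ordered exponential is generated by terms with

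$$\sup_j\sum_{X\ni j}e^{2|X|}\int\|O_X\|\le1 .$$

Grouping its Dyson series into connected families gives a polymer gas that satisfies the Kotecký–Preiss condition [19]. Its expectation in $|0\rangle$ then has an analytic logarithm of modulus at most $L$.

Consider a product of a bounded number of factors of the types $e^{-itH}$ with $|t|\le\tau$, $U^{\pm1}$, $e^{\pm N}$, and $e^{\mu B^\dagger-\nu B}$ with $\mu,\nu=O(h)$. Move all exponentials of $H_0$ and $N$ onto $|0\rangle$. Each remaining monomial acquires a scalar factor and factors $\exp(\pm it'V_{jk}n_k)$, where $j$ is a flipped site and $|t'|\le C_0\tau$.

Since $\sum_kV_{jk}=2$, the weighted norm above is at most $C|h|e^{C_0\tau}$. Cauchy's estimate in a common scale factor of the fields gives the following.

**Short-time expansion.** *For $|h|e^{C_0\tau}\le c$, the logarithm of the expectation of such a product equals its term of order $h^2$, up to $O(|h|^3e^{C_0\tau}L)$.*

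The first-order term vanishes. Applying the expansion to $e^{-itH}$ gives (4).

For (5), put $M=\tilde H(h')+h'^2L$ and write $e^{-ixM}=e^{M/2}e^{-(1+ix)M}e^{M/2}$. By the bounds after (A4), the Hermitian part of $(1+ix)M$ is at least $-CzL$ when $|x\operatorname{Im}h'|\le c$. The middle factor therefore has norm at most $e^{CzL}$. The two end vectors have norms at most $e^{CzL}$ by the short-time expansion.

We turn to (3). The trial state $U|0\rangle$ and (A4) give the value of $E_0$. The ground state $\Omega$ is unique and symmetric, and $\Omega'=U^{-1}\Omega$ has $\langle H_0\rangle\le Ch^3L$.

Let $\Pi$ project on $\sigma^z_{j-1}=\sigma^z_j\ne\sigma^z_{j+1}$. Then

$$\|\Pi\Omega\|\le\|\Pi\Omega'\|+h\|[\Pi,\Theta_1]\Omega'\|+Ch^2 .$$

Up to a vector of norm $Ch^{3/2}$, these three spins are aligned in $\Omega'$. On the aligned component only the flip of $j+1$ contributes to the commutator, with amplitude at most $1+C\min(\phi_{j+1},2-\phi_{j+1})$. Hence $\|\Pi\Omega\|\le h+Ch^{3/2}$. Similarly, a given bond is broken with probability $O(h^2)$.

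By the Trotter formula, $|\Omega(\sigma)|^2$ is a limit of marginals of classical Ising ferromagnets. It and its conditional distributions therefore obey the FKG inequality [20]. Using also spin-flip symmetry,

$$\Pr(\sigma_{j+1}={\uparrow}\mid\sigma_1,\dots,\sigma_j={\uparrow})\ge\Pr(\sigma_{j+1}={\uparrow}\mid\sigma_{j-1},\sigma_j={\uparrow})\ge1-h^2-Ch^{5/2}.$$

Multiplying over $j$ proves the bound on $p_0$.

## Appendix C: Estimates for isolated magnons

Let $F_x$ project on the absence of flips in the window $W_x=[x-3\ell,x+3\ell]$. Define

$$A_x=\frac1{2\ell+1}\sum_{|j-x|\le\ell}b_j^\dagger F_x,\qquad A=\sum_xA_x .$$

Then $\|A_x\|=(2\ell+1)^{-1/2}$ and

$$A|0\rangle=B^\dagger|0\rangle,\qquad A^2|0\rangle=\sum_{j,k}f(j-k)b_j^\dagger b_k^\dagger|0\rangle .$$

The even function $f$ takes values in $[0,1]$, vanishes for $|r|\le2\ell$, equals one for $|r|>4\ell$, and has slope at most $1/\ell$.

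Divide the ring into blocks $\beta$ with lengths between $\ell$ and $2\ell$. The operator $\sum_{x\in\beta}A_x$ acts on seven blocks and has norm at most $\sqrt{2\ell}$.

For a set $Z$ of blocks, let $N_Z$ be its number of flips and $m_Z$ its number of minority spins. Let $\mathcal W(Z)$ be the tree sum with edge weights $d(\beta,\beta')^{-\alpha}$, where $d$ is the distance in blocks. Let $\Pi_\beta$ project on $N_\beta>0$, and put $Q=H_0+N/\ell$. Then

$$\sum_{|Z|\le D}\mathcal W(Z)m_Z\le C^D\ell^sH_0,\qquad\sum_\beta\Pi_\beta\le4Q. \tag{C1}$$

For the first inequality, note that two blocks contain at least $\ell\,m_{\{\beta,\beta'\}}$ disagreeing pairs. This gives $\sum d^{-\alpha}m_{\{\beta,\beta'\}}\le C\ell^sH_0$. For any tree on $Z$, $m_Z$ is at most $4|Z|$ times the sum of $m_{\{\beta,\beta'\}}$ over its edges. Indeed, either some edge has $m\ge\ell/4$, or all blocks share one majority. Summing over trees gives the claim.

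For the second inequality, a fully flipped block has $N_\beta/\ell\ge1$. A nonuniform block contains a broken bond, and every other spin disagrees with one end of it. Its internal energy is at least $\frac v2\sum_{r=2}^{\ell/2}r^{-\alpha}\ge\frac14$.

Say that $O$ has *size* $a$ and *degree* $D$ if $O=\sum_{|Z|\le D}O_Z$, where $O_Z$ acts on $Z$, changes $N$ by at most $D$, and satisfies

$$\|(1+m_Z)^{-1/2}O_Z(1+m_Z)^{-1/2}\|\le a\,\mathcal W(Z).$$

**Lemma 1.** *For such an $O$, put $o=\langle0|O|0\rangle$, $\Phi=(O-o)|0\rangle$ and $\Phi'=(O-o)^\dagger|0\rangle$. For $\delta>0$ and $0<\eta\le1$,*

$$|\langle O\rangle-o|\le\Big(8\delta+C^Da\ell^s+\frac{C^Da^2}{\delta\eta}\Big)\langle Q\rangle+\frac{\|\Phi\|^2+\|\Phi'\|^2}\delta+\frac{C^Da^2\eta L}{\delta\ell}.$$

*If $\Phi=\Phi'=0$, only the term $C^Da\ell^s\langle Q\rangle$ is needed. In all cases $|o|\le C^DaL/\ell$ and $\|\Phi\|^2,\|\Phi'\|^2\le C^Da^2L/\ell$.*

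*Proof.* Decompose $O_Z|0\rangle$ according to the set $Y\subseteq Z$ of occupied blocks. Each component $\Phi_{Z,Y}$ has norm at most $C^Da\mathcal W(Z)$.

Subtract from $O_Z$ its vacuum expectation, the operators $|\Phi_{Z,Y}\rangle\langle0|_Y$ with $Y\ne\emptyset$, and the analogous operators obtained from $O_Z^\dagger$. The rest annihilates the vacuum of $Z$ from both sides. Its expectation is at most $C^Da\mathcal W(Z)\langle2m_Z+\Pi^\downarrow_Z\rangle$, where $\Pi_Z^\downarrow$ projects on all spins in $Z$ being down. By (C1), these terms sum to at most $C^Da\ell^s\langle Q\rangle$.

The creation terms add up to $\sum_YO_Y$, with $O_Y=|\Phi_Y\rangle\langle0|_Y$. The $\Phi_Y$ are the orthogonal components of $\Phi$, and $\sum_{Y\ni\beta}\|\Phi_Y\|\le C^Da$. Assign to each $Y$ one of its blocks, written $Y\to\beta$. Then

$$\Big|\sum_Y\langle O_Y\rangle\Big|\le\sum_\beta\Big(\delta\langle\Pi_\beta\rangle+\delta^{-1}\Big\|\sum_{Y\to\beta}O_Y\psi\Big\|^2\Big).$$

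The diagonal terms of the squares sum to at most $\|\Phi\|^2$. In a cross term, some block $\beta'$ belongs to exactly one of $Y,Y'$. Its projector fixes the range of one operator and commutes with the other. The cross term is therefore at most

$$\|\Phi_Y\|\|\Phi_{Y'}\|\,\|\Pi_{\beta'}\psi\|\le\|\Phi_Y\|\|\Phi_{Y'}\|(\eta+\langle\Pi_{\beta'}\rangle/\eta).$$

Sum these bounds, use (C1), and treat the annihilation terms in the same way. ∎

**Lemma 2.** *Let $K$ have size $b\sqrt\ell$ and absolutely bounded degree. Suppose that $K|0\rangle=0$ and that the range of $K$ contains only states with at least two flips. Put $\Xi=KA|0\rangle$, and suppose that $\Lambda=\langle0|A^{\dagger2}\Xi$ is real.*

*Let $S=\mu A-\nu A^\dagger$ with $|\mu|,|\nu|\le2h\sqrt w$. For $y,\gamma\in[0,1]$, define*

$$P_\pm=e^{\gamma N}e^{-yS}(\mu K\pm\nu K^\dagger)e^{yS}e^{-\gamma N}.$$

*Put $o_+=y^3\mu^2\nu^2\Lambda$ and $o_-=0$. If $\delta\ge cb\ell^{-s}$, then*

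$$|\langle P_\pm\rangle-o_\pm|\le C_0\delta\langle Q\rangle+C_0\delta^{-1}z^2w^2\|e^N\Xi\|^2+o(1)\,\delta zw^2L .$$

*Proof.* Each block term of $S$ has norm at most $C\sqrt w$ and changes $m_Z$ by at most one. Both $m_Z$ and $\mathcal W(Z)$ are nondecreasing when adjacent blocks are added to $Z$. A commutator with $S$ therefore raises the degree from $D$ to $D+7$ and multiplies the size by at most $C(D+7)\sqrt w$. Conjugation by $e^{\gamma N}$ costs at most $C^D$.

The term $P_n$ with $n$ commutators, including its factor $1/n!$, thus has size $b(C\sqrt w)^{n+1}$ and degree $O(n+1)$.

The number $\langle0|S^iKS^j|0\rangle$ vanishes unless $i\ge2$ and $j\ge1$. Hence $P_0,P_1,P_2$ have zero vacuum expectation, and that of $P_3$ is $o_\pm$. The higher orders contribute $O(bw^{5/2}L/\ell)$. Furthermore,

$$P_0|0\rangle=P_0^\dagger|0\rangle=0,\qquad P_1|0\rangle=y\mu^2e^{\gamma N}\Xi,\qquad P_1^\dagger|0\rangle=\pm y\bar\nu^2e^{-\gamma N}\Xi .$$

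Apply Lemma 1 to $P_0$, to $P_1$ with $\eta=w$, and to each $P_n$ with $n\ge2$ using $\eta=1$ and $2^{-n}\delta$ in place of $\delta$. Relative to $\delta\langle Q\rangle+\delta zw^2L$, all terms not displayed in the lemma are $O(\sqrt w\,\ell^{2s})=O(h^s)$. ∎

## Appendix D: Proof of Eq. (6)

*An approximate eigenoperator.* Put $K=[\bar H,A]-\omega A$. Since $\bar H$ preserves the sectors with zero and one flip, $K|0\rangle=0$ and the range of $K$ contains only states with at least two flips. We claim that $K$ has size $Ch^2\sqrt\ell$.

Every term contains some $A_x$, so it acts between configurations with a nearly empty window. On these $N_Z\le Cm_Z$, and it suffices to prove the bounds with $N_Z$ in place of $m_Z$. There are three contributions.

1. The operator $[H_0,A_x]-A_x$ equals $-(2\ell+1)^{-1}\sum_{|j-x|\le\ell}\phi_jb_j^\dagger F_x$. Only spins at distance at least $2\ell$ from $j$ enter. Summing over $x$ in a block gives size $C\ell^{-\alpha}\sqrt\ell$.

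2. Each monomial of the hopping term and of $R$ has an incoming and an outgoing flip. With one of these sites fixed, the coefficients supported on a set $Z$ of blocks sum to at most $Ch^2\mathcal W(Z)$. By Cauchy–Schwarz, their products with $A$ have size $Ch^2\sqrt\ell$. So does $(\omega-1)A$.

3. Consider a term $hn_I\sigma_j^x$ of $hR_1$. In a nonzero product with $A_x$, at most one site of $I$ lies in $W_x$, so some $k\in I$ lies outside it. We keep the factor $n_k$ and bound the remaining outside factors by one.

   If $j\notin W_x$, the commutator vanishes unless $I$ contains the created magnon, which is at distance at least $2\ell$ from $j$. This gives size $Ch\ell^{-\alpha}\sqrt\ell$.

   If $j\in W_x$, fix the sites of $I$ outside the window. The sum over $j$ flips one spin in a window holding at most two flips, so its norm is bounded by a constant times the Euclidean norm of its coefficients. For $k$ in block $\beta'$,
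   $$\sum_{x\in\beta,\ k\notin W_x}\Big(\sum_{j\in W_x}V_{jk}^2\Big)^{1/2}\le C\ell^{1/2-s}\max[1,d(\beta,\beta')]^{-\alpha}.$$
   Each further outside site is summed with its largest coupling to $W_x$, which supplies its edge weight in $\mathcal W$. The size is $Ch\ell^{-s}$.

All three are at most $Ch^2\sqrt\ell$, as claimed.

*Two magnons.* We have $\Xi=(\bar H-2\omega)A^2|0\rangle$, so $\Lambda$ is real. Write $V(r)$ and $\kappa(r)$ for the couplings at separation $r$. The diagonal and hopping terms replace $f$ by

$$g(r)=-V(r)f(r)+2\sum_{r'}\kappa(r')[f(r-r')-f(r)],\qquad r\ne0 .$$

They contribute $2L\sum fg$ to $\Lambda$ and $2L\sum g^2$ to $\|\Xi\|^2$. We use

$$\|f-f(\cdot-r')\|_2\le C_0\sqrt\ell\min(1,|r'|/\ell),\qquad\sum_{r'}V(r')\min(1,|r'|/\ell)\le C_0\ell^{-s}.$$

By summation by parts, the hopping part of $\sum fg$ is at most $C_0h^2\ell^{1-s}\le C_0s\ell^{-s}$ in modulus. The Euclidean norm of the hopping part of $g$ is at most $C_0h^2\ell^{1/2-s}$. Also $\sum V^2f^2\le C_0s^2\ell^{-1-2s}$, and $\sum Vf^2$ differs from $2\ell^{-s}$ by at most $C_0s\ell^{-s}$.

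The term $hR_1$ creates a third flip with amplitude at most $ChV_{jk}V_{jk'}$, where $|k-k'|>2\ell$. This vector has squared norm $O(h^2\ell^{-1-2s}L)$ and does not enter $\Lambda$. The monomials of $R$ that act on $A^2|0\rangle$ have total weight $O(h^2\ell^{-s})$ per site. They add $O(h^2\ell^{-s}L)$ to $\Lambda$ and give a vector of squared norm $O(h^4\ell^{-2s}L)$. These corrections are negligible as $h\to0$. Therefore

$$|\Lambda+4\ell^{-s}L|\le C_0s\ell^{-s}L,\qquad\|e^N\Xi\|^2\le C_0s^2\ell^{-1-2s}L. \tag{D1}$$

*The long evolution.* Put $M=\tilde H-\epsilon L$ and $2\tau_1+1=\tau_*$, and let $\psi_0=e^{-\tau_1M}U^{-1}|0\rangle$. By (3),

$$u(x-i\tau_*)=L^{-1}\ln|\langle\psi_0|e^{-(1+ix)M}|\psi_0\rangle|+O(h^3\tau_*).$$

For $0\le\sigma\le1$, choose

$$\mu=-he^{-\tau_1-\omega(1+ix)\sigma},\qquad\nu=-he^{-\tau_1-\omega(1+ix)(1-\sigma)},\qquad\gamma=(1-\sigma)/\ell .$$

Then $\mu\nu=\zeta[1+O(h^2)]$ is independent of $\sigma$. Define $\psi(\sigma)=e^{\gamma N}e^{-S}e^{-\sigma(1+ix)M}\psi_0$, so that

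$$|\langle\psi_0|e^{-(1+ix)M}|\psi_0\rangle|\le\|e^{S(1)^\dagger}\psi_0\|\,\|\psi(1)\|. \tag{D2}$$

We have

$$[\bar H,S]=\omega(\mu A+\nu A^\dagger)+\mu K+\nu K^\dagger,\qquad\partial_\sigma S=-\omega(1+ix)(\mu A+\nu A^\dagger).$$

The terms proportional to $\omega$ cancel exactly in $\partial_\sigma\psi$, leaving

$$\partial_\sigma\psi=-\frac N\ell\psi-(1+ix)\Big[e^{\gamma N}\bar He^{-\gamma N}+\int_0^1P_+\,dy+H'_{\rm rem}\Big]\psi .$$

The conjugated remainder $H'_{\rm rem}$ has norm $O(h^5L)$, because the block terms of $S$ are small.

By (A1) and (A3), the expectation of $e^{\gamma N}\bar He^{-\gamma N}-\bar H$ is at most $C\ell^{-1}(h\langle H_0\rangle+h^3L)$. After multiplication by $|1+ix|\le2T$, these two corrections contribute $o(1)\langle Q\rangle+O(h^{3-2s}L)$.

Since $\bar H$ is Hermitian, $-ix\bar H$ does not change the norm. By (A4), $-\bar H-N/\ell\le-Q/2+Ch^3L$.

Apply Lemma 2 with $b=Ch^2$ and $\delta=c_0/T$, taking $c_0$ small enough that $-Q/2$ absorbs all multiples of $Q$. With (D1), we obtain

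$$L^{-1}\partial_\sigma\ln\|\psi\|\le\operatorname{Re}(ix\ell^{-s}\zeta^2)+C_0s\theta^2zw^2 . \tag{D3}$$

*The end vectors.* At $\sigma=0$, let $S_B=\mu B^\dagger-\nu B$ and $\xi=e^{-S_B}\psi_0$.

To first order in $h$, $\psi_0=|0\rangle+\mu B^\dagger|0\rangle$, so $\xi$ has no first-order term. To second order, $\langle0|\psi_0\rangle=1-zL/2$ and $\langle0|\xi\rangle=1-zL/2+\mu\nu L/2$. The short-time expansion gives

$$L^{-1}\ln\|e^N\xi\|=-z/2+\operatorname{Re}\zeta/2+O(h^3w^{-C_0}).$$

For small $s$, the error is $o(zw^2)$.

Now interpolate through $\xi(y)=e^{\gamma N}e^{-yS}e^{yS_B}\xi$, with $\gamma=1-y(1-1/\ell)$. This runs from $e^N\xi$ to $\psi(0)$. Its generator is $-(1-1/\ell)N+P_-$, where $P_-$ is built from $\hat K=B^\dagger-A$.

The operator $\hat K$ satisfies the hypotheses of Lemma 2. Its size is $C\sqrt\ell$, because $B_\beta B_\beta^\dagger\le2\ell(1+m_\beta)$ for the part $B_\beta$ of $B$ in one block. The vector $\hat KA|0\rangle$ has two-magnon wave function $1-f$, so $\|e^N\hat KA|0\rangle\|^2\le C_0\ell L$.

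Use Lemma 2 with a small absolute $\delta$, together with $Q\le2N$. The logarithm of the norm grows by at most $C_0z^2w^2\ell L+o(zw^2L)$. Hence

$$L^{-1}\ln\|\psi(0)\|\le-z/2+\operatorname{Re}\zeta/2+C_0szw^2 .$$

The vector $e^{S(1)^\dagger}\psi_0$ has the same form, with $(\mu,\nu)$ replaced by $(\bar\nu,\bar\mu)$ and without the weight $e^{N/\ell}$. It obeys the same bound. Combining these two bounds with (D2) and (D3), and using $s\theta^2\le1$, proves (6). ∎
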